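\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\row#1#2{{#1}_1,\ldots ,{#1}_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\title{\bf A Short Proof of the Criterion of Rough Weightedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A basic problem about simple games is to recognise those that can be described
by weights and a quota. When the coalitions that meet the quota exactly are
free to win or lose, the weights are called rough. Gvozdeva and Slinko
\cite{GS} proved that a game with $n$ players has rough weights if and only if
it has no potent certificate of non-weightedness of length at most
$(n+1)2^{\frac12 n\log_2 n}$. Kawana and Matsui \cite{KM} lowered this bound.

In this paper we prove the criterion, with the lowered bound, by choosing one
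shortest vector. If this vector is non-zero, its coordinates give rough
weights. If it is zero, its coefficients give a short certificate. The proof
assumes no theorem on linear inequalities or convex sets, and it needs no
induction and no procedure for shortening a certificate. It also yields the
criterion of ordinary weightedness.
\end{abstract}

\section{Introduction}

Von Neumann and Morgenstern \cite{vNM} sought to describe simple games by
numbers, and they found that weights and a quota do not always suffice. The
obstruction was identified by Elgot \cite{Elgot} and by Taylor and Zwicker
\cite{TZ92}: a game fails to be weighted exactly when some winning coalitions
can exchange players so that all of them become losing. Such an exchange is
called a certificate of non-weightedness.

Many non-weighted games still have rough weights, which decide the status of
every coalition except those tied with the quota \cite{TZ}. Gvozdeva and Slinko
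\cite{GS} showed that rough weights fail to exist exactly when there is a
\emph{potent} certificate, one that involves both the grand coalition and the
empty coalition. They also asked up to what length certificates must be
examined in a game with $n$ players. Writing $f(n)$ for this length in the case
of weights and $g(n)$ in the case of rough weights, they obtained, for
$n\ge 5$,
\begin{equation}
\label{GSbounds}
f(n)\le (n+1)2^{\frac12 n\log_2 n},\qquad
2n+3\le g(n)<(n+1)2^{\frac12 n\log_2 n}.
\end{equation}
Kawana and Matsui \cite{KM} sharpened the upper bounds to
\begin{equation}
\label{KMbounds}
f(n)\le \alpha_{n+1},\qquad g(n)\le 2\alpha_{n+1},
\end{equation}
where $\alpha_m$ is the largest absolute value of the determinant of a
$0$--$1$ matrix of order $m$. The constant $\frac12$ in the exponent is now
known to be optimal. This is due to Han \cite{Han} for $f$ and to
He\footnote{Reported in \cite{Han}, Section 1.1.} for $g$.

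The earlier arguments first find a linear relation between coalitions and then
pass to one with few terms, so that Cramer's rule can be applied. In \cite{GS}
the relation comes from a theorem of the alternative, proved by eliminating
variables. It is made potent by means of an ideal associated with the game, and
shortened by a Carath\'eodory-type argument. The approach of \cite{KM} rests on
Farkas' lemma and on the existence of basic feasible solutions. Han's concise
treatment of the weighted case (\cite{Han}, Section 2.1) uses separation of
convex hulls and then a perturbation argument for a relation of minimal
support.

In this paper both stages are replaced by one paragraph. We minimise a length
over combinations of \emph{linearly independent} vectors only. The restriction
costs nothing, because a vector that could improve the minimum is automatically
independent of those in use. The relation therefore arrives in the form that
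Cramer's rule needs. We also treat one coalition at a time, and show that it
either can be kept off the quota or occurs in a certificate of length at most
$\alpha_{n+1}$. Potent certificates then need no linear system or determinant
estimate of their own. We simply join a certificate containing the grand
coalition to one containing the empty coalition, which accounts for the factor
$2$ in (\ref{KMbounds}). We prove all of (\ref{GSbounds}) and
(\ref{KMbounds}). Lower bounds for $f$ are a separate matter and are not
considered.

Several of the ideas are borrowed. Nearest points are a classical route to
Farkas' lemma (see \cite{Dax,Kager}). The fact that orthogonality preserves
independence underlies the algorithms of Lawson and Hanson \cite{LH} and of
Wolfe \cite{Wolfe}. Alternatives that single out one inequality of a system go
back to Tucker \cite{Tucker}. Reading the length of a certificate as a $0$--$1$
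determinant is the idea of Kawana and Matsui \cite{KM}, and we reduce that
determinant as in \cite{Han}. All of this is proved below in the form needed,
and only Cramer's rule and Hadamard's inequality are quoted.

\section{Definitions and examples}

Let $P=\{1,\ldots,n\}$ be the set of players. Its subsets are called
coalitions, and $\chi(X)\in\{0,1\}^n$ denotes the characteristic vector of a
coalition $X$. Given numbers $\row wn$, we write $w(X)=\sum_{p\in X}w_p$.

\begin{definition}
A simple game $G$ on $P$ is a division of the coalitions into a set $W$ of
winning ones and a set $L$ of losing ones, such that $P\in W$,
$\emptyset\in L$, and every superset of a winning coalition is winning.
\end{definition}

\begin{definition}
A rough voting representation $[q;\row wn]$ of $G$ consists of non-negative
weights $\row wn$ and a real quota $q$, not all zero, such that
\begin{equation}
\label{rough}
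w(X)\ge q\ge w(Y)\qquad\text{for all $X\in W$ and $Y\in L$}.
\end{equation}
A coalition $Z$ is \emph{tied} in it if $w(Z)=q$. The game is \emph{roughly
weighted} if it has such a representation, and \emph{weighted} if it has one in
which no losing coalition is tied.
\end{definition}

\begin{definition}
A certificate of non-weightedness, or briefly a certificate, of length $j\ge1$
is a sequence $(\row Xj;\row Yj)$ with all $X_i\in W$ and all $Y_i\in L$, in
which every player belongs to as many of the $X_i$ as of the $Y_i$.
Repetitions are allowed. The certificate is \emph{potent} if both $P$ and
$\emptyset$ occur in it.
\end{definition}

\begin{example}
Let $n=4$, and let a coalition win when it contains $\{1,2\}$ or $\{3,4\}$. In
the rough voting representation $[2;1,1,1,1]$ the tied coalitions are the six
pairs. Each of them occurs in one of the certificates
\[
(\{1,2\},\{3,4\};\{1,3\},\{2,4\}),\qquad (\{1,2\},\{3,4\};\{1,4\},\{2,3\}).
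\]
\end{example}

Finally, we record how large $\alpha_m$ can be. Adjoining a diagonal block
$(1)$ shows that $\alpha_m\le\alpha_{m+1}$. Hadamard's inequality \cite{Hd}
says that the absolute value of a determinant is at most the product of the
Euclidean lengths of its rows. Its usual form for $0$--$1$ matrices
is\footnote{Let $A$ be a $0$--$1$ matrix of order $m$ and $J$ the matrix of
ones. Bordering $J-2A$ with a first row and column of ones gives a $\pm1$
matrix of order $m+1$ with determinant $(-2)^m\det A$.}
$\alpha_m\le 2^{-m}(m+1)^{(m+1)/2}$. Hence, for $n\ge2$,
\begin{equation}
\label{compare}
2\alpha_{n+1}\le (n+2)\Bigl(\frac{n+2}{4}\Bigr)^{n/2}
\le (n+2)\Bigl(\frac n2\Bigr)^{n/2}<(n+1)n^{n/2},
\end{equation}
and $n^{n/2}=2^{\frac12 n\log_2 n}$. For $n=1$ both $2\alpha_{n+1}$ and
$(n+1)n^{n/2}$ equal $2$.

\section{Ties and certificates}

The following theorem contains all the work.

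\begin{theorem}
\label{tie}
Let $Z$ be a coalition in a simple game $G$ with $n$ players. Exactly one of
the following holds:
\begin{enumerate}
\item[(a)] $G$ has a rough voting representation in which $Z$ is not tied;
\item[(b)] $Z$ occurs in a certificate.
\end{enumerate}
In case (b) the certificate can be chosen of length at most $\alpha_{n+1}$.
\end{theorem}

\begin{proof}
The two sides of a certificate have the same total weight, so (\ref{rough})
forces all its coalitions to be tied. Thus (a) and (b) exclude each other.

With each coalition $X$ we associate a vector of $\R^{n+1}$, namely
${\bf u}_X=(\chi(X),1)$ if $X$ wins and ${\bf u}_X=-(\chi(X),1)$ if $X$ loses.
Consider all vectors of the form
\begin{equation}
\label{form}
{\bf x}={\bf u}_Z+a_1{\bf u}_{Z_1}+\cdots+a_k{\bf u}_{Z_k},
\end{equation}
where $k\ge0$, all $a_i\ge0$, and ${\bf u}_{Z_1},\ldots,{\bf u}_{Z_k}$ are
linearly independent. For each of the finitely many choices of $\row Zk$ they
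form a closed set, being the image of an orthant under an injective affine map.
So we may choose such an ${\bf x}$ of least Euclidean length, and omit the
terms with $a_i=0$. Each remaining $a_i$ can be varied in both directions,
hence ${\bf x}\cdot{\bf u}_{Z_i}=0$ for all $i$. Moreover,
\begin{equation}
\label{key}
{\bf x}\cdot{\bf u}_X\ge0\qquad\text{for every coalition $X$}.
\end{equation}
Indeed, if ${\bf x}\cdot{\bf u}_X<0$, then ${\bf u}_X$ is not in the span of
the ${\bf u}_{Z_i}$, since that span is orthogonal to ${\bf x}$. For small
$t>0$ the vector ${\bf x}+t{\bf u}_X$ is then of the form (\ref{form}) and is
shorter than ${\bf x}$, a contradiction.

\medskip
\emph{Case 1: ${\bf x}\ne{\bf 0}$.} Write ${\bf x}=(\row wn,-q)$. Then
(\ref{key}) is precisely (\ref{rough}), and
${\bf x}\cdot{\bf u}_Z={\bf x}\cdot{\bf x}>0$ shows that $w(Z)\ne q$. This
gives (a), unless the set $N$ of players with negative weight is non-empty. In
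that event put $d=-w(N)>0$, and let $w'$ be obtained from $w$ by raising the
negative weights to zero. For $X\in W$ and $Y\in L$ we have $X\cup N\in W$ and
$Y\setminus N\in L$, so
\[
w'(X)=w(X\cup N)+d\ge q+d,\qquad w'(Y)=w(Y\setminus N)\le q.
\]
Thus $w'$ with quota $q+d/2$ represents $G$ with no ties, and (a) holds again.

\medskip
\emph{Case 2: ${\bf x}={\bf 0}$.} Put $Z_0=Z$ and consider the linear system
\begin{equation}
\label{system}
\sum_{i=0}^k c_i{\bf u}_{Z_i}={\bf 0},\qquad \sum_{i:\,Z_i\in W}c_i=1.
\end{equation}
By independence, the solutions of the vector equation are the multiples of
$(1,\row ak)$. The last coordinate of that equation says that the winning and
the losing $Z_i$ have equal sums of coefficients, so some $Z_i$ wins.
Therefore (\ref{system}) has a unique solution, and in it all $c_i>0$. Select
$k+1$ independent scalar equations of (\ref{system}), starting with the one for
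the last coordinate, and let $D$ be the absolute value of their determinant. By
Cramer's rule the numbers $Dc_i$ are positive integers. Taking $Dc_i$ copies of
each $Z_i$, we obtain a certificate of length $D$ in which $Z$ occurs.

To bound $D$, change the signs of the columns of the losing $Z_i$. This gives a
$0$--$1$ matrix with a row of ones. Subtract the first column from the others
and expand along that row. What remains is a determinant of order $k\le n+1$ in
which every row is, up to sign, a $0$--$1$ vector. Hence
$D\le\alpha_k\le\alpha_{n+1}$.
\end{proof}

\section{A criterion for rough weightedness}

We can now deduce the theorem of Gvozdeva and Slinko, together with its
refinement (d) by Kawana and Matsui.

\begin{theorem}[Criterion of rough weightedness \cite{GS,KM}]
\label{criterion}
For a simple game $G$ with $n$ players the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is roughly weighted;
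\item[(b)] $G$ has no potent certificate;
\item[(c)] $G$ has no potent certificate of length at most
$(n+1)2^{\frac12 n\log_2 n}$;
\item[(d)] $G$ has no potent certificate of length at most $2\alpha_{n+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In a rough voting representation $P$ and $\emptyset$ cannot both be tied, since
$w(P)=q=0$ would make the quota and all weights zero. By Theorem~\ref{tie} one
of them occurs in no certificate, so (a) implies (b). Clearly (b) implies (c),
and (c) implies (d) by (\ref{compare}) and the remark after it.

If $G$ is not roughly weighted, Theorem~\ref{tie} gives a certificate
containing $P$ and a certificate containing $\emptyset$, each of length at most
$\alpha_{n+1}$. Joined together they form a potent certificate of length at
most $2\alpha_{n+1}$. Thus (d) implies (a).
\end{proof}

The criterion is also stated in \cite{GS} in terms of relations
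\[
\sum_{i=1}^j\bigl(\chi(X_i)-\chi(Y_i)\bigr)+(1,\ldots,1)={\bf 0},
\qquad X_i\in W,\ Y_i\in L.
\]
Such a relation is just a potent certificate of length $j+1$, so that version
follows as well. Ordinary weights need no further idea.

\begin{theorem}[Criterion of weightedness \cite{Elgot,TZ92,GS,KM}]
\label{weighted}
A weighted game has no certificate. A non-weighted game with $n$ players has a
certificate of length at most $\alpha_{n+1}$.
\end{theorem}

\begin{proof}
In a weighted game, by Theorem~\ref{tie}, no losing coalition occurs in a
certificate. Now suppose that a game has no certificate of length at most
$\alpha_{n+1}$. For each coalition $Z$, Theorem~\ref{tie} gives a rough voting
representation in which $Z$ is not tied. In the sum of these $2^n$
representations all inequalities (\ref{rough}) are strict, so the game is
weighted.
\end{proof}

\section{Functions $f$ and $g$}

Formally, $f(n)$ is the least $j$ such that every non-weighted game with $n$
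players has a certificate of length at most $j$. Likewise, $g(n)$ is the least
$j$ such that every game with $n$ players and without rough weights has a
potent certificate of length at most $j$. Theorems~\ref{criterion}
and~\ref{weighted} give (\ref{KMbounds}), and with (\ref{compare}) they give
both upper bounds in (\ref{GSbounds}).

Only the lower bound for $g$ remains. We use the game constructed in \cite{GS}.
The argument there counts players in two stages; by counting them with unequal
values we need only one.

\begin{theorem}[Gvozdeva--Slinko \cite{GS}]
\label{lower}
If $n\ge5$, then $g(n)\ge 2n+3$.
\end{theorem}

\begin{proof}
Let a coalition win when it contains $A=\{1,2\}$, contains $B=\{3,4,5\}$, or
has at least four players. Suppose (\ref{rough}) holds with non-negative
weights. The six coalitions made of one player of $A$ and two players of $B$
are losing, and averaging their weights gives
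\[
q\ge\tfrac12w(A)+\tfrac23w(B)\ge\tfrac76q.
\]
So $q\le0$. All singletons lose, hence $0\le w_p\le q\le0$ for every player
$p$. Thus the game is not roughly weighted.

Now give $3$ points to each player of $A$ and $2$ points to every other player.
A winning coalition has at least $6$ points, a losing one has at most $7$, and
$P$ has $2n+2$. For a potent certificate $(\row Xk,P;\row Yk,\emptyset)$ this
yields $6k+2n+2\le7k$, so its length $k+1$ is at least $2n+3$.
\end{proof}

\section{Conclusion and further research}

Both criteria come from one fact: the coalitions that occur in certificates are
exactly those that no rough voting representation can keep off the quota. A
game is weighted when there are no such coalitions, and it fails to be roughly
weighted when all coalitions are of this kind.

The factor $2$ in the bound for $g$ arose from treating $P$ and $\emptyset$
separately. It cannot simply be dropped, because $g(5)\ge13$ by
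Theorem~\ref{lower}, whereas $\alpha_6=9$ (see the table in \cite{KM}). It
would be interesting to know the least constant $c$ such that
$g(n)\le c\,\alpha_{n+1}$ for all $n\ge5$.

\begin{thebibliography}{99}

\bibitem{Dax} Dax, A. (1997) An elementary proof of Farkas' lemma.
{\it SIAM Review} {\bf 39}, 503--507.

\bibitem{Elgot} Elgot, C.C. (1961) Truth functions realizable by single
threshold organs. In: {\it Switching Circuit Theory and Logical Design}, AIEE.

\bibitem{GS} Gvozdeva, T., and Slinko, A. (2011) Weighted and roughly weighted
simple games. {\it Mathematical Social Sciences} {\bf 61}, 20--30. We follow
the version of December 2009, arXiv:0912.5364.

\bibitem{Hd} Hadamard, J. (1893) R\'esolution d'une question relative aux
d\'eterminants. {\it Bulletin des Sciences Math\'ematiques} (2) {\bf 17},
240--246.

\bibitem{Han} Han, B. (2026) Prescribing the shortest trade in a simple game.
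arXiv:2612.39748.

\bibitem{Kager} Kager, W. (2022) A short simple proof of closedness of convex
cones and Farkas' lemma. arXiv:2208.11678.

\bibitem{KM} Kawana, A., and Matsui, T. (2022) Trading transforms of
non-weighted simple games and integer weights of weighted simple games.
{\it Theory and Decision} {\bf 93}. arXiv:2101.07621.

\bibitem{LH} Lawson, C.L., and Hanson, R.J. (1974) {\it Solving Least Squares
Problems}. Prentice-Hall.

\bibitem{TZ92} Taylor, A.D., and Zwicker, W.S. (1992) A characterization of
weighted voting. {\it Proceedings of the American Mathematical Society}
{\bf 115}, 1089--1094.

\bibitem{TZ} Taylor, A.D., and Zwicker, W.S. (1999) {\it Simple Games}.
Princeton University Press.

\bibitem{Tucker} Tucker, A.W. (1956) Dual systems of homogeneous linear
relations. In: {\it Linear Inequalities and Related Systems}, Annals of
Mathematics Studies {\bf 38}, 3--18.

\bibitem{vNM} von Neumann, J., and Morgenstern, O. (1944) {\it Theory of Games
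and Economic Behavior}. Princeton University Press.

\bibitem{Wolfe} Wolfe, P. (1976) Finding the nearest point in a polytope.
{\it Mathematical Programming} {\bf 11}, 128--149.

\end{thebibliography}
\end{document}
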